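\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}\def\E{\mathbb E}\def\D{\mathbb D}
\def\B{\mathscr B}\def\G{\mathscr G}
\def\d{{\rm d}}\def\e{{\rm e}}\def\Ent{{\rm Ent}}

\title{\bf A Short Proof of the $\Phi$-Entropy Inequality\\ for SDEs with Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By conditioning on the small jumps, F.-Y. Wang's $\Phi$-entropy inequality for
SDEs with stable-like noise is reduced to one differentiation along a semigroup
with bounded generator. Kolmogorov's zero-one law removes the conditioning, and a
second use of the same law gives the inequality for the invariant probability
measure. The proof needs no stochastic calculus, applies directly to measurable
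functions, and keeps the original hypotheses and constants.
\end{abstract}

\section{Introduction}

Fix a convex function $\Phi\in C([0,\infty))\cap C^2((0,\infty))$ with
$\Phi(0)=0$, and suppose that
$$\Psi(u,v):=\Phi(u)-\Phi(v)-\Phi'(v)(u-v)\in[0,\infty]$$
is jointly convex in $u,v\ge0$. Here $\Phi'(0)$ is the right derivative and
$\Psi(0,0)=0$. One may think of $u\log u$, or of $u^p$ with $1\le p\le2$. For a
probability measure $\mu$, write $\Ent^\Phi_\mu(f)=\mu(\Phi(f))-\Phi(\mu(f))$.

We are concerned with the equation
\begin{equation}\label{SDE}
\d X_t=b(X_t)\,\d t+\sigma\,\d L_t
\end{equation}
on $\R^d$. The drift $b$ is $C^1$ with bounded derivative, the matrix $\sigma$ is
invertible, and $L$ is the L\'evy process with generator
$$f\mapsto\int_{\R^d}\big[f(\cdot+z)-f-\langle\nabla f,z\rangle1_{\{|z|\le1\}}\big]\nu(\d z).$$
Denote by $X_t(x)$ the solution started at $x$, and put $P_tf(x)=\E f(X_t(x))$.
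On the class $\B_b^+$ of bounded non-negative Borel functions, define
$$\Gamma(f)(x)=\int_{\R^d}\Psi\big(f(x+\sigma z),f(x)\big)\,\nu(\d z)\in[0,\infty].$$
Throughout, $\alpha\in(0,2)$ and $\kappa_1,\kappa_2>0$ are constants,
$\lambda_1,\lambda_2\in\R$ satisfy
\begin{equation}\label{A}
\lambda_1|v|^2\le\langle\sigma^{-1}(\nabla b(x))\sigma v,v\rangle\le\lambda_2|v|^2,
\quad x,v\in\R^d,
\end{equation}
and $\beta:=\lambda_2(d+\alpha)-\lambda_1d$. Our purpose is to give a simple proof
of the following theorem.

\begin{thm}[Wang {\cite[Theorem 1.1]{W1}}]\label{T1}
Suppose that $\kappa_1|z|^{-d-\alpha}\le\frac{\nu(\d z)}{\d z}\le\kappa_2|z|^{-d-\alpha}$.
\begin{enumerate}
\item[$(1)$] For all $T>0$ and $f\in\B_b^+$,
$$P_T\Phi(f)-\Phi(P_Tf)\le\frac{\kappa_2(\e^{\beta T}-1)}{\kappa_1\beta}\,P_T\Gamma(f),$$
where $(\e^{\beta T}-1)/\beta$ is read as $T$ if $\beta=0$.
\item[$(2)$] If $\beta<0$, there is exactly one $P_t$-invariant probability
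measure $\mu$, and
\begin{equation}\label{PE}
\Ent_\mu^\Phi(f)\le C\mu(\Gamma(f)),\quad f\in\B_b^+,\qquad
C:=\frac{\kappa_2}{\kappa_1|\beta|}.
\end{equation}
\end{enumerate}
\end{thm}

With a few more lines we also recover the companion result, which allows truncated
L\'evy measures. For $\rho\equiv1$ it adds exponential convergence to
Theorem \ref{T1}(2).

\begin{thm}[Wang {\cite[Theorem 1.2]{W1}}]\label{T2}
Suppose that, for some $\rho:(0,\infty)\to[0,\infty)$,
$$\kappa_1\rho(|z|)|z|^{-d-\alpha}\le\frac{\nu(\d z)}{\d z}\le\kappa_2\rho(|z|)|z|^{-d-\alpha}.$$
\begin{enumerate}
\item[{\rm(I)}] For decreasing $\rho$ and $\lambda_2\le0$, both parts of
Theorem $\ref{T1}$ remain true. If moreover $\beta<0$, then
\begin{equation}\label{EXP}
\Ent_\mu^\Phi(P_tf)\le\e^{-t/C}\Ent_\mu^\Phi(f),\quad t\ge0,\ f\in\B_b^+.
\end{equation}
\item[{\rm(II)}] For increasing $\rho$ and $\lambda_1\ge0$, Theorem $\ref{T1}(1)$
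remains true.
\end{enumerate}
\end{thm}

\paragraph{Remark 1.1.}
(1) For $b(x)=-x$, an inequality of the form \eqref{PE} is due to Gentil and
Imbert \cite{GI}. For nonlinear $b$, the only earlier proof of Theorem \ref{T1}
known to us is that of \cite{W1}, on which \cite[Section 3]{W2} also relies. It
starts by quoting the $\Phi$-entropy inequality on Poisson space \cite{Wu,Ch},
which comes from martingale representation and It\^o's formula. A Girsanov type
lemma, based on the Mecke formula, is then combined with weak uniqueness to
identify the effect of an added point, and this effect is estimated through the
derivative flow. The measure $\mu$ is obtained from a general Lyapunov criterion.
Finally, \eqref{PE} is derived for smooth $f$, and the extension to $\B_b^+$ is
left to an approximation argument.

(2) We avoid these tools as follows. As the noise is additive, \eqref{SDE} can be
solved for \emph{every} driving path. So a jump can be added without any question
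of null sets, and the small jumps can be frozen as part of the path. The remaining
noise has a bounded generator, for which no regularity of $f$ is required. Freezing
the small jumps, unlike deleting them, does not change the law of $X_T$, so the
possibly unbounded and discontinuous function $\Gamma(f)$ never enters a limit.
Part (2) is obtained in the same way, by freezing the remote past. The Lyapunov
criterion of \cite{W1} covers more general equations and is not reproved here.

(3) Several ingredients are borrowed. The estimate for one added jump, which
produces $\beta$, is Wang's \cite[Section 4]{W1}; we only replace Jacobians by
Lipschitz bounds. Lemma \ref{L} is a finite-intensity case of the inequality in
\cite{Wu,Ch}. We prove it by the Bakry--\'Emery interpolation \cite{BE}, as used for
jump processes in \cite{AL} and \cite[Section 5]{Ch}, but run in the intensity of
the noise rather than in the time of the SDE. See \cite{WY} for a Poincar\'e
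inequality on path space. The construction of $\mu$ is the backward iteration of
Letac \cite{Le} and Diaconis--Freedman \cite{DF}, and the step of integrating the
semigroup inequality against $\mu$ appears in \cite[Section 3]{W2}.

\medskip

Section 2 derives the semigroup inequality from a deterministic condition on one
added jump. In Section 3 we check this condition and complete the proof of
Theorem \ref{T1}. Section 4 is needed only for Theorem \ref{T2}.

\section{The semigroup inequality}

We make two reductions, valid for the rest of the paper. First, replacing
$X,b,f$ by $\sigma^{-1}X$, $\sigma^{-1}b(\sigma\,\cdot)$, $f(\sigma\,\cdot)$, we
take $\sigma$ to be the identity. Then \eqref{A} gives
\begin{equation}\label{A'}
\lambda_1|x-y|^2\le\langle b(x)-b(y),x-y\rangle\le\lambda_2|x-y|^2,\quad x,y\in\R^d.
\end{equation}
Second, we assume that $f$ takes values in a compact interval $I\subset(0,\infty)$.
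Indeed, $f_\delta:=(1-\delta)f+\delta$ satisfies $\Gamma(f_\delta)\le\Gamma(f)$ for
$\delta\in(0,1)$, since $\Psi$ is convex and $\Psi(1,1)=0$, while all the entropies
converge as $\delta\downarrow0$.

Fix $T>0$. Let $\D$ be the vector space of c\`adl\`ag paths $w:[0,T]\to\R^d$, with
the $\sigma$-field generated by the evaluations. By Picard iteration, the equation
$$S_t(x,w)=x+\int_0^tb(S_r(x,w))\,\d r+w_t,\quad t\in[0,T],$$
has a unique solution for every $(x,w)\in\R^d\times\D$, measurable in $(x,w)$.
Thus $X_t(x)=S_t(x,L)$. By Gronwall's lemma,
\begin{equation}\label{GR}
\sup_{t\le T}|S_t(x,w)|\le\e^{T\|\nabla b\|_\infty}\Big(|x|+T|b(0)|+\sup_{t\le T}|w_t|\Big).
\end{equation}

\begin{thm}\label{T3}
Fix $x\in\R^d$ and write $S(w)=S_T(x,w)$. Let $c>0$ be a constant such that
\begin{equation}\label{J}
\int_0^T\d s\int_{\R^d}h\big(S(w+z1_{[s,T]})-S(w)\big)\,\nu(\d z)\le c\,\nu(h)
\end{equation}
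for all $w\in\D$ and all Borel $h\ge0$. Then
$$P_T\Phi(f)(x)-\Phi(P_Tf(x))\le c\,P_T\Gamma(f)(x),\quad f\in\B_b^+.$$
\end{thm}

To prove this, we first consider finitely many jumps. For a finite measure $m$ on
$\D$, the formula
$$AG(w)=\int_\D\big[G(w+v)-G(w)\big]\,m(\d v)$$
defines a bounded operator on the bounded measurable functions on $\D$ with the
supremum norm. Expanding $Q_t:=\e^{tA}$, we get
\begin{equation}\label{Q}
Q_tG(w)=\int_\D G(w+u)\,\pi_t(\d u),\qquad
\pi_t:=\e^{-tm(\D)}\sum_{k\ge0}\frac{t^k}{k!}\,m^{*k}.
\end{equation}
Here $\pi_t$ is the law of the sum of the atoms of a Poisson random measure with
intensity $tm$.

\begin{lem}\label{L}
For measurable $G:\D\to I$, let
$\Gamma_m(G)(w)=\int_\D\Psi(G(w+v),G(w))\,m(\d v)$. Then
$$Q_1\Phi(G)-\Phi(Q_1G)\le Q_1\Gamma_m(G).$$
\end{lem}

\begin{proof}
The function $G_t:=Q_{1-t}G$ takes values in $I$. By \eqref{Q} and Jensen's
inequality,
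$$\Psi\big(G_t(w+v),G_t(w)\big)\le\int_\D\Psi\big(G(w+u+v),G(w+u)\big)\,\pi_{1-t}(\d u),$$
so that $\Gamma_m(G_t)\le Q_{1-t}\Gamma_m(G)$. Since $A$ is bounded and $\Phi$ is
$C^2$ on $I$, we may differentiate in the supremum norm:
$$\frac{\d}{\d t}Q_t\Phi(G_t)=Q_t\big[A\Phi(G_t)-\Phi'(G_t)AG_t\big]
=Q_t\Gamma_m(G_t)\le Q_1\Gamma_m(G).$$
Now integrate over $t\in[0,1]$.
\end{proof}

We shall twice use the following standard fact. If $\eta_1,\eta_2,\dots$ are
independent, $\G_n:=\sigma(\eta_k:k>n)$, and $F$ is a bounded random variable, then
\begin{equation}\label{01}
\lim_{n\to\infty}\E(F|\G_n)=\E F\quad\text{a.s.}
\end{equation}
Indeed, the limit is $\E(F|\bigcap_n\G_n)$ by backward martingale convergence, and
$\bigcap_n\G_n$ is trivial by Kolmogorov's zero-one law.

\begin{proof}[Proof of Theorem \ref{T3}]
By the L\'evy--It\^o decomposition \cite[Theorem 19.2]{Sa}, the jumps $(s,z)$ of $L$
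on $[0,T]$ form a Poisson random measure with intensity $\d s\,\nu(\d z)$, and $L$
is the sum of the jumps with $|z|>1$ plus the compensated sum of the others. Let
$\eta_1$ be the restriction of this random measure to $\{|z|>1\}$, and for $k\ge2$
let $\eta_k$ be its restriction to $\{\frac1k<|z|\le\frac1{k-1}\}$. These are
independent. Write
\begin{equation}\label{LI}
L=J^n+R^n,\qquad J^n:=\sum_{\text{jumps }(s,z):\ |z|>1/n}z1_{[s,T]}.
\end{equation}
Then $J^n$ is independent of $\G_n$. The path $R^n$ is $\G_n$-measurable up to a
null set, being the compensated sum of the remaining jumps plus a deterministic
drift.

Take $m$ to be the image of $1_{\{|z|>1/n\}}\d s\,\nu(\d z)$ under
$(s,z)\mapsto z1_{[s,T]}$. Then $J^n$ has law $\pi_1$, so
$Q_1H(R^n)=\E(H(L)|\G_n)$ for every bounded measurable $H$ on $\D$. Let
$G=f\circ S$, so that $G(L)=f(X_T(x))$. Condition \eqref{J} with
$h(y)=\Psi(f(S(w)+y),f(S(w)))$ gives $\Gamma_m(G)\le c\,\Gamma(f)\circ S$.
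Evaluating Lemma \ref{L} at $R^n$ and taking expectations, we obtain
$$P_T\Phi(f)(x)-\E\,\Phi\big(\E(G(L)|\G_n)\big)\le\E\,\Gamma_m(G)(L)\le c\,P_T\Gamma(f)(x).$$
By \eqref{01} and bounded convergence, the subtracted term tends to
$\Phi(P_Tf(x))$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

(a) \emph{Assertion $(1)$.} Fix $x,w$ and $s\in(0,T]$, and set $t=T-s$ and
$\psi(z)=S(w+z1_{[s,T]})-S(w)$. The solutions driven by $w+z1_{[s,T]}$ and
$w+z'1_{[s,T]}$ agree before time $s$. On $[s,T]$ their difference $\Delta$ is
absolutely continuous, with $\Delta_s=z-z'$, and by \eqref{A'}
$$2\lambda_1|\Delta_r|^2\le\frac{\d}{\d r}|\Delta_r|^2\le2\lambda_2|\Delta_r|^2\quad\text{a.e.}$$
Hence
\begin{equation}\label{BL}
\e^{\lambda_1t}|z-z'|\le|\psi(z)-\psi(z')|\le\e^{\lambda_2t}|z-z'|,\qquad\psi(0)=0.
\end{equation}
With $q(z):=|z|^{-d-\alpha}$, the upper bound gives
\begin{equation}\label{q}
q(z)\le\e^{\lambda_2(d+\alpha)t}q(\psi(z)),\quad z\ne0.
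\end{equation}
The lower bound says that $\psi^{-1}$ is $\e^{-\lambda_1t}$-Lipschitz on the range
of $\psi$. A $K$-Lipschitz map between subsets of $\R^d$ multiplies Lebesgue outer
measure by at most $K^d$ (see \cite[Chapter 2]{EG}). Therefore
$\int g(\psi(z))\,\d z\le\e^{-\lambda_1td}\int g(z)\,\d z$ for Borel $g\ge0$, and
$$\nu(h\circ\psi)\le\kappa_2\e^{\lambda_2(d+\alpha)t}\int_{\R^d}(hq)(\psi(z))\,\d z
\le\kappa_2\e^{\beta t}\int_{\R^d}(hq)(z)\,\d z
\le\frac{\kappa_2}{\kappa_1}\e^{\beta t}\nu(h).$$
So \eqref{J} holds with $c=\frac{\kappa_2}{\kappa_1}\int_0^T\e^{\beta t}\d t$, and
Theorem \ref{T3} gives (1).

\medskip

(b) \emph{The invariant measure.} Let $\beta<0$. Since $\lambda_1\le\lambda_2$, we
have $\alpha\lambda_2\le\beta$, so $\lambda_2<0$. As in (a),
\begin{equation}\label{CT}
|X_t(x)-X_t(y)|\le\e^{\lambda_2t}|x-y|.
\end{equation}
In particular, $P_t$ preserves $C_b(\R^d)$. Put $p=\alpha/2\in(0,1)$, and use
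\eqref{LI} with $T=n=1$. The process $R^1$ is a square integrable martingale, and
$$\E\sup_{t\le1}|J^1_t|^p\le\int_{\{|z|>1\}}|z|^p\,\nu(\d z)<\infty$$
by the subadditivity of $r\mapsto r^p$. Thus Doob's inequality and \eqref{GR} give
$\E|X_1(0)|^p<\infty$.

Now let $\eta_1,\eta_2,\dots$ be independent copies of $(L_t)_{t\le1}$, and set
$$\theta_k=S_1(\cdot,\eta_k),\qquad Y_n=\theta_1\circ\cdots\circ\theta_n.$$
Then $Y_n(x)$ has the law of $X_n(x)$, and by \eqref{CT}
$$\E\sum_{n\ge1}|Y_{n+1}(0)-Y_n(0)|^p\le\sum_{n\ge1}\e^{p\lambda_2n}\,\E|X_1(0)|^p<\infty.$$
As $\ell^p\subset\ell^1$, the sequence $Y_n(0)$ converges a.s.\ to some $Z$, and by
\eqref{CT} $Y_n(x)\to Z$ for every $x$. Let $\mu$ be the law of $Z$. For
$g\in C_b(\R^d)$ we have $P_ng\to\mu(g)$ boundedly and pointwise, whence
$$\mu(P_tg)=\lim_{n\to\infty}P_nP_tg(0)=\lim_{n\to\infty}P_tP_ng(0)=\mu(g).$$
So $\mu$ is invariant. Any invariant probability measure $\mu'$ satisfies
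$\mu'(g)=\mu'(P_ng)\to\mu(g)$, and hence equals $\mu$.

\medskip

(c) \emph{Inequality \eqref{PE}.} Integrating (1) with $T=n$ against $\mu$ gives
\begin{equation}\label{IN}
\mu(\Phi(f))-\mu(\Phi(P_nf))\le C\mu(\Gamma(f)).
\end{equation}
Let $Z_n=\lim_{k\to\infty}\theta_{n+1}\circ\cdots\circ\theta_k(0)$. This variable has
law $\mu$ and is measurable with respect to $\G_n=\sigma(\eta_k:k>n)$. Moreover,
$Z=Y_n(Z_n)$ a.s., and $Y_n$ is independent of $\G_n$. By \eqref{01},
$$P_nf(Z_n)=\E(f(Z)|\G_n)\to\mu(f)\quad\text{a.s.}$$
Thus $\mu(\Phi(P_nf))=\E\,\Phi(P_nf(Z_n))\to\Phi(\mu(f))$, and \eqref{IN} yields
\eqref{PE}.\qed

\section{Proof of Theorem \ref{T2}}

(a) By \eqref{BL}, we have $|\psi(z)|\le|z|$ in case (I) and $|\psi(z)|\ge|z|$ in
case (II). In both cases $\rho(|z|)\le\rho(|\psi(z)|)$, so \eqref{q} holds for
$q(z)=\rho(|z|)|z|^{-d-\alpha}$, and step (a) of Section 3 applies. In case (I),
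$\rho\le\rho(1)$ on $[1,\infty)$, so that
$\int_{\{|z|>1\}}|z|^{\alpha/2}\nu(\d z)<\infty$ and steps (b) and (c) apply as
well.

\medskip

(b) It remains to deduce \eqref{EXP} from \eqref{PE}. We may take $f:\R^d\to I$
continuous. Indeed, such functions are $L^1(\mu)$-dense among the Borel ones, $P_t$
is a contraction on $L^1(\mu)$, and $\Phi$ is Lipschitz on $I$. Then
$H(t):=\Ent_\mu^\Phi(P_tf)$ is continuous, because $X$ a.s.\ does not jump at a
given time. Fix $t\ge0$ and let $g=P_tf\in C_b(\R^d)$. By invariance,
$$H(t)-H(t+r)=\int_{\R^d}\E\,\Psi\big(g(X_r(x)),P_rg(x)\big)\,\mu(\d x),\quad r\in(0,1].$$
Use \eqref{LI} with $T=1$, and keep only the event that $J^n$ jumps exactly once in
$[0,r]$. Writing the time of this jump as $ru$, we see that $(H(t)-H(t+r))/r$ is at
least
$$\e^{-r\nu(|z|>1/n)}\int_{\R^d}\mu(\d x)\int_0^1\d u\int_{\{|z|>1/n\}}
\E\,\Psi\Big(g\big(S_r(x,R^n+z1_{[ru,1]})\big),P_rg(x)\Big)\,\nu(\d z).$$
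As $r\downarrow0$, we have $P_rg(x)\to g(x)$ and, by \eqref{GR},
$$S_r(x,R^n+z1_{[ru,1]})=x+z+R_r^n+O(r)\to x+z.$$
Applying Fatou's lemma and then letting $n\to\infty$, we get
$$\liminf_{r\downarrow0}\frac{H(t)-H(t+r)}r\ge\mu(\Gamma(g))\ge\frac{H(t)}C.$$
So the continuous function $\e^{t/C}H(t)$ has non-positive upper right derivative
everywhere. It is therefore non-increasing, which proves \eqref{EXP}.\qed

\end{document}
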